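\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}

\title{Detecting Unbordered Words in Regular Languages\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a nondeterministic finite automaton $M$ with $n$ states, we show how to
decide in polynomial time whether $M$ accepts an unbordered word, and whether it
accepts infinitely many. This settles two problems left open by Anderson,
Loftus, Rampersad, Santean and Shallit. We also improve their bounds on the
length of a shortest unbordered word accepted: the upper bound drops from $6n+1$
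to $3n-1$, and the worst-case lower bound rises from $2n-3$ to $5n/2-6$. Their
quadratic criterion for accepting infinitely many unbordered words is replaced
by a linear one.
\end{abstract}

\section{Introduction}

A word is \emph{unbordered} if none of its non-empty proper prefixes is also a
suffix. Let $M$ be a nondeterministic finite automaton (NFA) with $n$ states and
$t$ transitions. We study the following questions.

\begin{enumerate}
\item Is there a polynomial-time test for whether $M$ accepts an unbordered word?
\item Is there a polynomial-time test for whether $M$ accepts infinitely many?
\item If $M$ accepts an unbordered word, how long can the shortest one be?
\end{enumerate}

Anderson, Loftus, Rampersad, Santean and Shallit \cite{ALRSS} asked these
questions for palindromes, powers, bordered words and their complements. For
every class but one, they answered (1) and (2) with either a polynomial-time
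algorithm or a proof of PSPACE-completeness. The exception was the unbordered
words, for which they proved the following \cite[Section~11]{ALRSS}.

\begin{itemize}
\item If $M$ accepts an unbordered word of length at least $N$, then it accepts
one with length in $[N,\,2N+6n+1]$. Thus a shortest one has length at most
$6n+1$. An example shows that it can have length $2n-3$.
\item $M$ accepts infinitely many unbordered words if and only if it accepts one
with length in $[4n^2+6n+2,\ 8n^2+18n+5]$.
\end{itemize}

These bounds give exponential-time algorithms, and \cite{ALRSS} leaves open
whether the two problems are tractable. We know of no later progress on either
the algorithms or the bounds.

More is known for neighbouring classes of words. Horv\'ath, Karhum\"aki and
Kleijn \cite{HKK} showed that a shortest non-palindrome accepted has length less
than $3n$. Ito, Katsura, Shyr and Yu \cite{IKSY} obtained the bound $3n-3$ for
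primitive words accepted by a deterministic automaton. They also gave an example
needing length about $5n/2$, but all the words accepted in that example are
bordered. Mousavi and Shallit \cite{MS} studied the analogue of (3) for
repetition-free words.

The paper is arranged as follows. Section~\ref{nn} fixes the notation.

In Section~\ref{alg} we answer question (1) with an algorithm running in
$O(n^{6.2}t)$ time. Its main ingredient is that any set of words of length
$\ell$ has a subset of size $O(\ell^{2.2})$ that can stand in for it in avoiding
suffix--prefix overlaps. Such subsets are \emph{representative families} in the
sense of Bollob\'as \cite{Bol} and Monien \cite{Mon}, and our search tree is
modelled on Monien's. What is new is the rule that keeps the tree polynomial in
size. Zakharov \cite{Zak} has recently studied the same overlap relation from a
different side, bounding the densities of two sets with no overlap between them.

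In Section~\ref{short} we shrink the interval $[N,\,2N+6n+1]$ to $[N,\,N+3n-1]$.
We also give binary automata whose shortest unbordered word has length $5n/2-6$.

In Section~\ref{inf} we replace the quadratic interval above by $[8n,\,11n-1]$,
and answer question (2) in $O(n^{6.2}t)$ time. Sections~\ref{short} and
\ref{inf} both start from an idea of \cite{ALRSS}: pump on each side of the
middle of an unbordered word, and compare the two borders that appear.

\section{Notions and notation}\label{nn}

The letters of a word $w$ over $\Sigma$ are $w[1],\ldots,w[|w|]$, and
$w[i..j]=w[i]\cdots w[j]$. The empty word is $\epsilon$. A \emph{border} of $w$
is a non-empty proper prefix of $w$ that is also a suffix of $w$. We use two
elementary facts throughout. The shortest border of a bordered word $w$ has
length at most $|w|/2$. Distinct occurrences of an unbordered word in another
word are disjoint.

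A positive integer $h$ is a \emph{period} of $w$ if $w[p]=w[p+h]$ whenever both
sides are defined. We need the theorem of Fine and Wilf \cite{FW}.

\begin{theorem}\label{fw}
A word with periods $d$ and $h$ and length at least $d+h-\gcd(d,h)$ has period
$\gcd(d,h)$.
\end{theorem}

Our NFAs have no $\epsilon$-transitions. They may have several initial states,
so reversing an NFA does not change its number of states. In stating running
times we assume that every state and every letter occurs in some transition, so
that $n$ and $|\Sigma|$ are $O(t)$.

The \emph{string-matching automaton} of a word $z$ is the deterministic
automaton whose state, after reading $y$, is the length of the longest suffix of
$y$ that is a prefix of $z$. It has $|z|+1$ states and can be built in
$O(|z|\,|\Sigma|)$ time \cite{KMP}.

\section{Testing if an NFA accepts an unbordered word}\label{alg}

We say that $v$ \emph{blocks} $u$ if some non-empty suffix of $v$ is a prefix of
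$u$. If $|u|=\lfloor m/2\rfloor$ and $|v|=\lceil m/2\rceil$, then $uv$ is
bordered exactly when $v$ blocks $u$.

Let $\ell\ge1$ and $P\subseteq\Sigma^\ell$. Write $P(v)$ for the set of words of
$P$ that $v$ does not block. Observe that
\begin{equation}\label{mono}
P(v)\subseteq P(z)\quad\text{whenever $z$ is a suffix of $v$.}
\end{equation}
A subset $R\subseteq P$ \emph{represents} $P$ if $R\cap P(v)\ne\emptyset$ for
every word $v$ with $P(v)\neq\emptyset$.

To find a small such subset, we grow a tree whose nodes are labelled by words.
The root is $\epsilon$. A node $z$ with $P(z)=\emptyset$ is a leaf. Any other
node $z$ is treated as follows.

\begin{itemize}
\item[(i)] Choose a word $u_z\in P(z)$. If $z\ne\epsilon$, choose it so that
\emph{the first occurrence of $z$ in $u_z$ is as late as possible}. A word in
which $z$ does not occur counts as latest of all.
\item[(ii)] The children of $z$ are the unbordered prefixes of $u_z$ that have
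$z$ as a proper suffix.
\end{itemize}

Labels get longer along each branch and have length at most $\ell$, so the tree
is finite. Let $R$ be the set of all the chosen words $u_z$.

\begin{lemma}\label{rep}
The set $R$ represents $P$.
\end{lemma}

\begin{proof}
Suppose $P(v)\neq\emptyset$. Among the nodes that are suffixes of $v$, let $z$
be a longest. By (\ref{mono}) the word $u_z$ is defined. We show that $v$ does
not block it.

Otherwise, let $x$ be the shortest non-empty suffix of $v$ that is a prefix of
$u_z$. Then $x$ is unbordered, since a border of $x$ would be a shorter word of
the same kind. Also $x$ is not a suffix of $z$, since $z$ does not block $u_z$.
As $x$ and $z$ are both suffixes of $v$, it follows that $z$ is a proper suffix
of $x$. So $x$ is a child of $z$, contrary to the choice of $z$.
\end{proof}

The special choice in (i) has not been used so far. It controls the one child of
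$z$ that may be only slightly longer than $z$.

\begin{lemma}\label{size}
The tree has $O(\ell^{2.2})$ nodes.
\end{lemma}

\begin{proof}
For $L\ge1$, let $T(L)$ be the largest number of nodes in a subtree whose root
has length at least $L$, or $0$ if there is no such subtree. In particular
$T(L)=0$ for $L>\ell$.

Fix a node $z$ with $|z|\ge L$ that has children. Let $e_k(u)$ be the position
at which the $k$-th occurrence of $z$ in a word $u$ ends, or $\infty$ if there
is none. Since $z$ is unbordered, its occurrences are disjoint, and so
$e_k(u)\ge kL$.

Every child of $z$ has length $e_k(u_z)$ for some $k$, and different children
have different $k$. The subtrees of the children with $k\geq2$ therefore contain
at most $\sum_{k\ge2}T(kL)$ nodes in all.

There may also be a child $x$ of length $e_1(u_z)$. If $x$ has children, then
$u_x\in P(x)\subseteq P(z)$, so rule (i) gives
\[
e_1(u_x)\le e_1(u_z)=|x|.
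\]
A child of $x$ is a prefix of $u_x$ that ends with $z$ and is longer than $x$.
Its length is therefore $e_k(u_x)$ for some $k\ge2$, and again different
children have different $k$. Counting $z$ and $x$ themselves, we obtain
\begin{equation}\label{rec}
T(L)\le 2+2\sum_{k\ge2}T(kL).
\end{equation}

Put $c=2.2$. By convexity,
\[
\sum_{k\ge2}k^{-c}\le 2^{-c}+3^{-c}+4^{-c}+\int_{4.5}^\infty \xi^{-c}\,d\xi<0.492 .
\]
Downward induction on $L$ now gives $T(L)\le125(\ell/L)^c$. Indeed, this is
trivial for $L>\ell$, and for $L\le\ell$ the right side of (\ref{rec}) is at
most $2+123(\ell/L)^c\le125(\ell/L)^c$. Finally, the children of the root have
distinct lengths, so the whole tree has at most
$1+\sum_{L\ge1}T(L)=O(\ell^c)$ nodes.
\end{proof}

\begin{theorem}\label{length}
Given an NFA $M$ with $n$ states and $t$ transitions and an integer $m\geq 2$,
we can find an unbordered word of length $m$ in $L(M)$, or determine that there
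is none, in $O(n\,t\,m^{4.2})$ time.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor m/2\rfloor$. For a state $q$, let $P_q$ be the set of words of
length $\ell$ leading from an initial state to $q$. Let $S_q$ be the set of
words of length $m-\ell$ leading from $q$ to a final state. We seek a state $q$
and words $u\in P_q$, $v\in S_q$ such that $v$ does not block $u$. By
Lemma~\ref{rep}, it suffices to try the words $u=u_z$ in the tree built for
$P=P_q$. We show that each node can be processed in $O(m^2t)$ time.

To carry out step (i) for $z\neq\epsilon$, we build a deterministic automaton
$D$ that reads words $y$ of length at most $\ell$. While $y$ is a factor of $z$,
the state of $D$ is $y$ itself, and $D$ dies if $y$ is a non-empty suffix of
$z$. After that, $D$ stores $|y|$ together with one of two things: the state of
the string-matching automaton of $z$, if $z$ has not yet occurred, or the
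position where the first occurrence ended, if it has. Thus $D$ survives on $y$
exactly when $z$ does not block $y$.

The automaton $D$ has $O(\ell^2)$ states. It can be built from the trie of the
suffixes of $z$ in $O(\ell^2|\Sigma|)$ time. One search of the product of $D$
with $M$ finds $u_z$, or shows that $P(z)=\emptyset$, in $O(\ell^2t)$ time. For
$z=\epsilon$ a length counter takes the place of $D$. Step (ii) takes
$O(\ell^2)$ time, since each prefix can be tested in linear time.

A word $v$ fails to block $u_z$ exactly when it takes the string-matching
automaton of $u_z$ to state $0$. We look for such a $v\in S_q$ in the product of
that automaton, a length counter and $M$. This takes $O(m^2t)$ time.

There are $n$ trees, each with $O(m^{2.2})$ nodes by Lemma~\ref{size}, and the
bound follows.
\end{proof}

\begin{theorem}\label{main}
Given an NFA $M$ with $n$ states and $t$ transitions, we can decide whether $M$
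accepts an unbordered word, and if so find a shortest one, in $O(n^{6.2}t)$ time.
\end{theorem}

\begin{proof}
By Theorem~\ref{window} below, only the lengths $m<3n$ need be tried. (The bound
$6n+1$ of \cite{ALRSS} would serve as well.) Words of length at most $1$ are
unbordered, and Theorem~\ref{length} handles each remaining length.
\end{proof}

\section{Bounding the length of a shortest unbordered word}\label{short}

In this section and the next, $w$ is an unbordered word of length $m$, and
$\pre_i$ and $\suf_i$ denote its prefix and suffix of length $i$. We say that
$\pre_i$ \emph{recurs} in a word $x$ if some proper suffix of $x$ begins with
$\pre_i$. Symmetrically, $\suf_i$ \emph{recurs} in $y$ if some proper prefix of
$y$ ends with $\suf_i$. If $\pre_i$ does not recur in $x$, then neither does any
longer prefix of $w$.

We begin with a lemma about words only.

\begin{lemma}\label{align}
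Let $x$ be a non-empty proper suffix and $y$ a non-empty proper prefix of $w$.
Let $A$ be the length of the longest common prefix of $x$ and $w$, and let $B$
be the length of the longest common suffix of $y$ and $w$. Assume that
$A+B\ge\max(|x|,|y|)$. Then $|x|\ne|y|$.

Suppose further that $|x|>|y|$, and put
\[
h=|x|-|y|,\qquad s=|y|-B,\qquad \mu=\min(B,\ A+B-|y|).
\]
Then $s\ge1$, and the following hold.
\begin{itemize}
\item[(a)] $w[s]\ne w[s+h]$, and $x[p]=x[p+h]$ for $s<p\le s+\mu$.
\item[(b)] $\pre_{|x|-\mu}$ does not recur in $x$.
\item[(c)] If $A<|y|$ and $\kappa=|x|+|y|-A-B-1$, then $\pre_\kappa$ does not
recur in $x$, and $\suf_\kappa$ does not recur in $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w$ is unbordered, we have $A<|x|$ and $B<|y|$. If $|x|=|y|$, then $x$ and
$y$ agree in their first $A$ and their last $B$ letters. Then $x=y$ is a border
of $w$, which is impossible.

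Now let $|x|>|y|$. The definitions of $A$ and $B$ say that
\begin{align}
x[p]&=w[p]\quad(1\le p\le A), & x[A+1]&\ne w[A+1],\label{eqA}\\
x[p+h]&=w[p]\quad(s<p\le|y|), & x[s+h]&\ne w[s].\label{eqB}
\end{align}
We have $s+h=|x|-B\le A$ and $s+\mu=\min(|y|,A)$, so (a) follows from
(\ref{eqA}) and (\ref{eqB}).

Suppose that $i\ge s+h$, and that deleting the first $e\ge1$ letters of $x$
leaves a word beginning with $\pre_i$. By (a) we have $x[s+e]\ne x[s+e+h]$, and
hence
\begin{equation}\label{shift}
\mu<e\le|x|-i.
\end{equation}
The value $i=|x|-\mu$ is at least $|x|-B=s+h$ and makes (\ref{shift})
impossible. This proves (b).

For (c), assume $A<|y|$. Then $\kappa=|x|-\mu-1\ge s+h$. With $i=\kappa$,
inequality (\ref{shift}) forces $e=|x|-\kappa$. But then $\pre_\kappa$ is a
suffix of $x$, and so a border of $w$. Thus $\pre_\kappa$ does not recur in $x$.

It remains to treat $\suf_\kappa$. Put $r=A+1-h$, so that $r>s$ and
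$r+h\le|y|$. From (\ref{eqA}) and (\ref{eqB}) we get
\[
y[r]\ne y[r+h],\qquad y[p]=y[p+h]\quad(s<p<r).
\]
The word $y[r..|y|]$ has length $|x|-A$, which is at most $B$ and at most
$\kappa$. It is therefore a suffix of $\suf_\kappa$. Suppose that deleting the
last $e\ge1$ letters of $y$ leaves a word ending with $\suf_\kappa$. Then
$y[r-e]\ne y[r-e+h]$, so $e\ge r-s=|y|-\kappa$. This makes $\suf_\kappa$ a
prefix of $y$, and so a border of $w$, a contradiction.
\end{proof}

Next suppose that $m\ge3n$ and that $w$ is accepted by an $n$-state NFA along
the path $q_0,q_1,\ldots,q_m$. A \emph{loop} is a pair $(i,j)$ of non-negative
integers such that $q_i=q_{m-j}$ and the \emph{length} $d=m-i-j$ satisfies
$1\le d\le2n$. The loop is \emph{left} if $i<j$, \emph{right} if $i>j$, and
\emph{central} if $i=j$.

A repetition among $q_0,\ldots,q_n$ gives a left loop, and symmetrically there
is a right loop. Let $a$ be the largest $i$ in a left loop, and let $b$ be the
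largest $j$ in a right loop. Both are less than $m/2$.

\begin{lemma}\label{gap}
If there is no central loop, then $q_{a+1},\ldots,q_{m-b-1}$ are pairwise
distinct. In particular, $m\le a+b+n+1$.
\end{lemma}

\begin{proof}
Otherwise a closest pair of equal states in this list is at distance at most
$n$. It gives a loop with $i>a$ and $j>b$, which is neither left nor right.
\end{proof}

\begin{theorem}\label{window}
Let $M$ be an NFA with $n$ states, and let $N\ge0$. If $M$ accepts an unbordered
word of length at least $N$, then it accepts one with length in $[N,\,N+3n-1]$.
In particular, a shortest unbordered word accepted has length at most $3n-1$.
\end{theorem}

\begin{proof}
Let $w$ be a shortest unbordered word of length at least $N$ in $L(M)$, and
assume that $m=|w|\ge N+3n$. Then every word of $L(M)$ with length in
$[m-3n,\,m-1]$ is bordered. We will deduce that $m<3n$, a contradiction.

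For a loop $(i,j)$, the accepted word $\pre_i\,\suf_j$ is bordered. Its shortest
border $z$ is not a border of $w$, so
\[
\min(i,j)<|z|\le(i+j)/2 .
\]
Hence no loop is central. For a left loop, $z$ is a suffix of $w$ that begins
with $\pre_i$ and has length less than $j$. For a right loop, $z$ is a prefix of
$w$ that ends with $\suf_j$.

Let $x$ be the border obtained from a left loop with $i=a$, and let $y$ be the
border obtained from a right loop with $j=b$. With $A$ and $B$ as in
Lemma~\ref{align}, we have
\[
a\le A<|x|\le(m-1)/2,\qquad b\le B<|y|\le(m-1)/2 .
\]
By Lemma~\ref{gap}, $A+B\ge m-n-1\ge(m-1)/2$, so Lemma~\ref{align} applies. The
next claim turns its conclusions into a count of states.

\begin{claim}\label{count}
If $b<|x|$, $0\le k\le|x|$, and $\pre_k$ does not recur in $x$, then
$2|x|-k-b\le n$. If $a<|y|$, $0\le k\le|y|$, and $\suf_k$ does not recur in $y$,
then $2|y|-k-a\le n$.
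\end{claim}

The two statements are mirror images, so we prove the first. It is enough to do
so for $k\ge|x|-n$. For if the hypothesis held with a smaller $k$, it would also
hold with $k=|x|-n$, and the conclusion would then contradict $b<|x|$. Note
that, by Lemma~\ref{gap},
\begin{equation}\label{xlong}
|x|\ge a+1\ge m-n-b .
\end{equation}
Consider the sets of states
\[
U=\{q_p : k\le p\le m-|x|\},\qquad V=\{q_{m-j} : b<j<|x|\}.
\]
Since $m-|x|>a$, Lemma~\ref{gap} gives $|V|=|x|-b-1$.

The sets $U$ and $V$ are disjoint. Indeed, suppose $q_p=q_{m-j}$ with $p$ and
$j$ in the stated ranges. By (\ref{xlong}),
\[
0<m-p-j<m-(|x|-n)-b\le2n,
\]
so $(p,j)$ is a loop. It is a left loop, because $j>b$. Its border is a suffix
of $w$ that begins with $\pre_p$ and has length less than $j<|x|$. Thus $\pre_k$
recurs in $x$, contrary to hypothesis.

There is a path from $q_k$ to $q_{m-|x|}$ through states of $U$, and hence one
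whose label $\sigma$ has length at most $|U|-1$. Suppose that $|\sigma|<|x|-k$.
The accepted word $\pre_k\,\sigma\,x$ then has length less than $2|x|<m$. By
(\ref{xlong}) and $b<m/2$, its length is at least $2|x|-n\ge m-3n$. So it is
bordered, and its shortest border is a proper suffix of $x$. That border is not
a border of $w$, so it is longer than $k$ and begins with $\pre_k$. Again
$\pre_k$ recurs in $x$, a contradiction.

Therefore $|U|\ge|x|-k+1$, and $n\ge|U|+|V|\ge2|x|-k-b$. This proves the claim.

\medskip
Reversing $w$ and $M$ if necessary, we may assume that $|x|>|y|$. Then $b<|x|$.
We use the notation of Lemma~\ref{align} and distinguish two cases.

Case 1: $A\ge|y|$. Here $\mu=B$. Lemma~\ref{align}(b) and Claim~\ref{count},
with $k=|x|-B$, give $|x|+B-b\le n$. So $|x|\le n$, and both $a$ and $b$ are at
most $n-1$.

Case 2: $A<|y|$. Here $a<|y|$, and $0\le\kappa<|y|$. By Lemma~\ref{align}(c),
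both parts of Claim~\ref{count} apply with $k=\kappa$. They give
\[
h+A+B+1-b\le n,\qquad -h+A+B+1-a\le n .
\]
Adding these and using $A+B\ge a+b$, we get $a+b+2\le2n$.

In both cases $a+b\le2n-2$, so $m\le3n-1$ by Lemma~\ref{gap}. This is the
required contradiction.
\end{proof}

The coefficient $3$ cannot be lowered below $5/2$, even for two letters.

\begin{proposition}\label{lower}
For every even $n\ge6$ there is an $n$-state NFA over $\{0,1\}$ whose shortest
unbordered word has length $5n/2-6$.
\end{proposition}

\begin{proof}
Write $n=2k+4$, and consider the language
\[
L_k=(0^k1)^*\,0^{k-1}1\;0\;(0^k1)^*\,0^{k-1}1 .
\]
Take two disjoint cycles of $k+1$ states, each labelled $0^k1$ from its base
state, and two further states $r$ and $f$. The base of the first cycle is
initial, and $f$ is final. Add a transition on $1$ from the state $k-1$ steps
along the first cycle to $r$, a transition on $0$ from $r$ to the base of the
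second cycle, and a transition on $1$ from the state $k-1$ steps along the
second cycle to $f$. This automaton has $n$ states and accepts $L_k$. It is
deterministic, though not complete.

Let $W_{i,j}$ be the word of $L_k$ in which the two starred factors are repeated
$i$ and $j$ times. It has the border
\begin{itemize}
\item $0^{k-1}1$, if $i=0$;
\item $0^k1$, if $i\ge1$ and $j=0$;
\item $0^k10^{k-1}1$, if $i=1$ and $j\ge1$.
\end{itemize}
The shortest remaining word is
\[
W_{2,1}=0^k1\;0^k1\;0^{k-1}1\;0^{k+1}1\;0^{k-1}1,
\]
of length $5k+4=5n/2-6$. If it were bordered, its shortest border would end in
$1$ and have at most half its length, and so would be $0^k1$ or $(0^k1)^2$. But
$W_{2,1}$ does not end with $0^k1$. Hence it is unbordered.
\end{proof}

\section{Testing if an NFA accepts infinitely many unbordered words}\label{inf}

We now repeat loops instead of deleting them. Lemma~\ref{align} then exposes a
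long periodic stretch, inside which we find a cycle that can be pumped without
creating a border.

\begin{theorem}\label{long}
If an NFA $M$ with $n$ states accepts an unbordered word of length at least
$8n$, then it accepts infinitely many unbordered words.
\end{theorem}

\begin{proof}
Suppose not, and let $w$ be a longest unbordered word in $L(M)$, so that
$m=|w|\ge8n$. Fix an accepting path, and define loops, $a$ and $b$ as in
Section~\ref{short}.

Traversing a loop $(i,j)$ of length $d$ twice gives an accepted word of length
$m+d$ that begins with $\pre_{i+d}$ and ends with $\suf_{j+d}$. This word is
bordered, and its shortest border $z$ is not a border of $w$. Therefore
\[
\min(i,j)+d<|z|\le(m+d)/2=(i+j)/2+d .
\]
So no loop is central. For a left loop, $z$ is a proper suffix of $w$ that
begins with $\pre_{i+d}$, and symmetrically for a right loop.

Let $x$ come from a left loop with $i=a$ and length $d_1$, and let $y$ come from
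a right loop with $j=b$ and length $d_2$. With $A$ and $B$ as in
Lemma~\ref{align},
\[
A\ge a+d_1,\qquad B\ge b+d_2,\qquad |x|\le\frac{m+d_1}2,\qquad |y|\le\frac{m+d_2}2 .
\]
Since $a+b\ge m-n-1$ by Lemma~\ref{gap}, we obtain
\begin{equation}\label{est}
A+B-\max(|x|,|y|)>m/2-n,\qquad |x|+|y|-A-B\le n .
\end{equation}
Thus Lemma~\ref{align} applies. By reversal we may assume $|x|>|y|$, and we take
$h$, $s$ and $\mu$ from the lemma.

We have $B\ge b+1\ge m-n-a>m/2-n$. Also $2a+d_1<m$, so $|x|<m-a$, and hence
$|x|-B<n$. Together with (\ref{est}), these inequalities give
\[
\mu>m/2-n\ge3n,\qquad s+h=|x|-B<n,\qquad |x|-\mu\le n .
\]
In particular, $\pre_n$ does not recur in $x$, by Lemma~\ref{align}(b). By
Lemma~\ref{align}(a), $\pre_n$ does not have period $h$.

Among the $n+1$ states $q_{m-|x|+e}$ with $s\le e\le s+n$, two are equal. Say
the state $q$ occurs at $e$ and at $e+d$, where $s\le e<e+d\le s+n$. Put
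\[
\tau=x[e+1..e+d],\qquad \rho=x[e+1..s+\mu+h],\qquad \beta=x[e+1..|x|].
\]
Then $\tau$ labels a cycle at $q$, and $\beta$ is a proper suffix of $x$ leading
from $q$ to a final state. The prefix $\rho$ of $\beta$ has period $h$, by
Lemma~\ref{align}(a), and
\[
|\rho|\ge\mu+h-(n-d)\ge2n+d+h .
\]
Since $m-|x|\geq(m-2n)/2\ge n$, the state $q$ is reachable from $q_n$, by a word
$\sigma$ of length less than $n$. Put $\alpha=\pre_n\,\sigma$, so that
$|\alpha|<2n$.

Choose $K$ with $Kd\geq\max(m,\,|\alpha|+|\beta|)$. The accepted word
$\alpha\tau^K\beta$ is longer than $w$, so it is bordered. Its shortest border
$z$ has length at most $Kd$. Hence $z$ is a prefix of $\alpha\tau^K$ and a
suffix of $\tau^K\beta$.

If $|z|\le n$, then $z$ is a border of $w$. So $z$ begins with $\pre_n$. As
$\pre_n$ does not recur in $x$, the word $z$ is not a suffix of $\beta$.
Therefore $z=\gamma\beta$ for some suffix $\gamma$ of $\tau^K$.

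Since $\gamma\rho$ is a prefix of $\alpha\tau^K$, deleting the first $2n$
letters of $\rho$ leaves a factor of $\tau^K$. This factor has periods $d$ and
$h$ and length at least $d+h$. By Theorem~\ref{fw} it has period $g=\gcd(d,h)$.
The word $\rho$ has period $h$, and one of its factors of length $h$ is a power
of a word of length $g$. So all of $\rho$ has period $g$.

Now $\tau$ is a prefix of $\rho$, and $g$ divides $|\tau|$. Hence $\tau^K\rho$
has period $g$, and its suffix $\gamma\rho$ has period $h$. But $\gamma\rho$ is
a prefix of $z$ of length at least $n$, so it begins with $\pre_n$, which does
not have period $h$. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{infwin}
An NFA with $n$ states accepts infinitely many unbordered words if and only if
it accepts one with length in $[8n,\,11n-1]$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{long}. The other is Theorem~\ref{window} with
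$N=8n$.
\end{proof}

\begin{theorem}\label{maininf}
Given an NFA $M$ with $n$ states and $t$ transitions, we can decide whether $M$
accepts infinitely many unbordered words in $O(n^{6.2}t)$ time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{length} to each of the $3n$ lengths in
Corollary~\ref{infwin}.
\end{proof}

\section{Final remarks}

Theorems~\ref{main} and \ref{maininf} fill the two entries marked only
``decidable'' in the classification of \cite{ALRSS}. The table compares the old
and new results on unbordered words, for an NFA with $n$ states and $t$
transitions.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Anderson et al.\ \cite{ALRSS} & this paper\\
\hline
test for at least one & decidable & $O(n^{6.2}t)$\\
\hline
test for infinitely many & decidable & $O(n^{6.2}t)$\\
\hline
shortest word, upper bound & $6n+1$ & $3n-1$\\
\hline
shortest word, lower bound & $2n-3$ & $5n/2-6$ ($n$ even)\\
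\hline
length forcing infinitely many & $4n^2+6n+2$ & $8n$\\
\hline
\end{tabular}
\end{center}

Question (3) is not fully settled. The best coefficient of $n$ lies between
$5/2$ and $3$, which is the same gap that \cite{ALRSS} records for primitive
words. We do not claim that the exponent in Lemma~\ref{size} or the constant in
Theorem~\ref{long} is optimal. We also do not know whether the two decision
problems can be solved in nondeterministic logarithmic space.

\end{document}
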